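\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bff}{\mathbf{f}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title[The exact light cone on singular spaces]
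{The exact light cone for solutions of the wave equation on singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wave equation, finite propagation speed, domain of influence, metric graphs,
elliptic systems, Varadhan's formula, Fermat's principle}
\subjclass[2020]{35L05, 35L90, 34B45, 35K08}

\begin{document}

\begin{abstract}
We determine the support of the wave kernel of $H+V$, where $H$ is an arbitrary
semibounded self-adjoint operator on a measure space, for almost every bounded potential
$V$. It is the full light cone of a distance defined by the quadratic form of $H$. No
smoothness, ellipticity or positivity is assumed. We deduce Varadhan's formula for
elliptic systems with measurable coefficients and almost every potential, prove Fermat's
principle, and characterize the metric measure spaces on which waves can travel with
finite speed. The proof combines the first Born approximation with Titchmarsh's
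convolution theorem.
\end{abstract}

\maketitle

\section{Introduction}

A theorem on finite propagation speed says that a signal cannot arrive before a certain
time. It does not say when the signal does arrive. Both questions concern the wave
equation $\partial_t^2\psi+H\psi=0$, with $H$ a self-adjoint (s.a.) operator on a
configuration space $X$, and both are questions about the support of the wave kernel
\[
    W_H(t)=\frac{\sin(t\sqrt H)}{\sqrt H},\qquad t\in\R .
\]
The first asks for a cone containing this support, the second for the support itself.
In quantum field theory $W_H$ is the commutator function of the free field. There the
first question is whether space-like separated fields commute, and the second is whether
they are the only ones that do.

Kostrykin, Potthoff and Schrader \cite{KPS}, continuing \cite{Schrader}, answered the
first question for a class of Laplacians on metric graphs, as a model for singular spaces.
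In this article we answer the second one for every s.a.\ operator $H$ bounded from below,
acting on scalar or vector valued functions on a measure space, once a generic bounded
potential $V$ has been added. Let $P_A$ denote multiplication by the indicator function of
$A\subset X$. We define a distance $d_H(A,B)$ through the quadratic form of $H$. It is
insensitive to potentials. Our main result, Theorem~\ref{thm:main}, states that for almost
every $V$
\begin{equation}\label{intro}
    \supp\bigl(t\mapsto P_B\,W_{H+V}(t)\,P_A\bigr)=\{\,t\in\R\;:\;|t|\ge d_H(A,B)\,\}
\end{equation}
holds simultaneously for all sets $A,B$ of positive measure. The potential may be taken
real and arbitrarily small, and smooth if $X$ is a graph or a domain. It cannot be
dispensed with: for $V=0$ the relation \eqref{intro} can fail on a graph with four edges,
and for systems with constant coefficients.

We draw several consequences. The first is Varadhan's formula for the heat semigroup of
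$H+V$ (Corollary~\ref{cor:varadhan}). It applies, for instance, to anisotropic elasticity
with bounded measurable moduli. The second is Fermat's principle: if $H$ has finite
propagation speed on a complete metric space, then $d_H$ is the least travel time along
rays (Theorem~\ref{thm:fermat}). The third is a geometric description of the singular
spaces on which causal wave propagation is possible at all (Theorem~\ref{thm:spaces}).
The Sierpi\'nski gasket and carpet with their natural measures are not among them, whatever
$H$ may be. For Laplacians on certain finitely ramified fractals infinite speed was
known \cite{DSV,Lee}. The method also gives the exact arrival times for first order
equations (Theorem~\ref{thm:first}).

Upper bounds on the support are well understood. They follow from energy estimates, or from
Davies' exponential weights \cite{Davies} and the equivalence of finite propagation speed
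with the Davies--Gaffney estimate \cite{Sikora,CS}. See also \cite{JMR} for hyperbolic
systems and \cite{KP} for point interactions. Lower bounds have required special
structure. For constant coefficients there is Fourier analysis \cite{ABG}, and for a regular
scalar principal part there is unique continuation \cite{Tataru}. Without regularity, the
known tool is positivity of the heat kernel. With it Varadhan's formula \cite{Varadhan},
which identifies the first arrival time, was proved on Lipschitz manifolds \cite{Norris},
for local Dirichlet forms \cite{Ramirez,HR,AH,ERS}, and for their lower order
perturbations \cite{HM}. These are the results closest to ours. From them we take the use
of a distance between sets, and the idea that the quantity sought should itself be shown to
solve an eikonal inequality. Positivity is lost for systems, for magnetic fields and for
most boundary conditions on a graph, and we know of no earlier general lower bound in
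these cases.

Our substitute for positivity is the following argument. For a generic potential, the
vanishing of $P_BW(t)P_A$ survives perturbations of the potential. Hence a wave sent from
$A$ and scattered once, at any point $x$, cannot reach $B$ earlier than the unscattered
waves do. By Titchmarsh's theorem the scattered wave needs exactly the time from $A$ to $x$
plus the time from $x$ to $B$. So arrival times obey the triangle inequality, and this
makes them solutions of the eikonal inequality.

Section~\ref{sec:basics} introduces arrival times and the distance $d_H$.
Section~\ref{sec:finite} characterizes finite propagation speed in terms of the form, and
computes $d_H$ for elliptic systems and metric graphs. The main theorem is proved in
Section~\ref{sec:exact}, and rays are the subject of Section~\ref{sec:fermat}. Two
technical lemmas are proved in the appendix.

\section{Basic Structures}\label{sec:basics}

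Let $(X,\mu)$ be a $\sigma$-finite measure space with $L^2(X,\mu)$ separable, and let
$\cH=L^2(X,\mu;\C^N)$. Scalar products are antilinear in the first argument. All subsets
of $X$ are measurable, and $\cH_A=P_A\cH$. A \emph{potential} is a bounded measurable
function on $X$ with values in the hermitian $N\times N$ matrices.

By $H$ we always denote a s.a.\ operator on $\cH$ which is bounded from below. Its closed
form is $q$, with domain $Q$, and $q(u)=q(u,u)$. We write $W(t)=W_H(t)$ and
$C(t)=\partial_tW(t)=\cos(t\sqrt H)$. These are bounded s.a.\ operators growing at most
exponentially in $t$, and for large $s$
\begin{equation}\label{laplace}
    (H+s^2)^{-1}=\int_0^\infty e^{-st}\,W(t)\,dt .
\end{equation}
For a potential $Y$ Duhamel's formula reads
\begin{equation}\label{duhamel}
    W_{H+Y}(t)=W_H(t)-\int_0^tW_H(t-r)\,Y\,W_{H+Y}(r)\,dr .
\end{equation}
Its iteration converges in norm. Therefore $W_{H+Y}(t)$ is norm continuous in $Y$, and
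$\lambda\mapsto W_{H+\lambda Y}(t)$ extends to an entire function.

\begin{definition}
The \emph{arrival time} between $A$ and $B$ is
\[
    \tau_H(A,B)=\inf\{\,t>0\;:\;P_BW(t)P_A\neq0\,\}\in[0,\infty].
\]
\end{definition}

For $T>0$, the inequality $\tau_H(A,B)\ge T$ is equivalent to $P_BC(t)P_A=0$ for
$|t|\le T$. The arrival time is symmetric, ignores null sets, and vanishes if
$\mu(A\cap B)>0$. Moreover
\begin{equation}\label{union}
    \tau_H\Bigl(\bigcup_{n\in\N}A_n,B\Bigr)=\inf_n\tau_H(A_n,B).
\end{equation}

\begin{lemma}\label{lem:laplace}
$\tau_H(A,B)\ge T$ holds if and only if $\|P_B(H+s^2)^{-1}P_A\|=O(e^{-sT})$ as
$s\to+\infty$. In particular $\tau_{H+c}=\tau_H$ for every real constant $c$.
\end{lemma}

\begin{proof}
The estimate is necessary by \eqref{laplace}. Assume that it holds, and let $u\in\cH_A$,
$v\in\cH_B$. The function $z\mapsto\int_0^Te^{z(T-t)}\langle v,W(t)u\rangle\,dt$ is entire
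of exponential type. It is bounded for $\re z\le0$, and by \eqref{laplace} on the positive
axis. By the Phragm\'en--Lindel\"of theorem in the two remaining quadrants it is constant,
and $z\to-\infty$ shows that it is zero. So $\langle v,W(t)u\rangle=0$ on $[0,T]$. The last
claim follows from $\sqrt{s^2+c}-s\to0$.
\end{proof}

\begin{definition}\label{def:eik}
A bounded real measurable function $f$ on $X$ is an \emph{eikonal} of $H$ if for all
$s\in\R$ and $u\in Q$ one has $e^{sf}u\in Q$ and
\begin{equation}\label{eik}
    \re q(e^{sf}u,e^{-sf}u)\ge q(u)-s^2\|u\|^2 .
\end{equation}
The set of eikonals is denoted by $\cL_H$. For sets of positive measure put
\begin{equation}\label{dist}
    d_H(A,B)=\sup_{f\in\cL_H}\Bigl(\essinf_Bf-\esssup_Af\Bigr)\in[0,\infty].
\end{equation}
\end{definition}

For the Laplacian on $\R^n$ condition \eqref{eik} says that $|\nabla f|\le1$. Since potentials
commute with $e^{sf}$, we have $\cL_{H+V}=\cL_H$ and $d_{H+V}=d_H$ for every potential $V$.

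We also need arrival times at individual points. For a locally integrable, possibly vector
valued function $a$ on $[0,\infty)$ let
\[
    \alpha(a)=\sup\{\,t\ge0\;:\;a=0\text{ a.e.\ on }(0,t)\,\}.
\]
We quote the following result from \cite{Titchmarsh}.

\begin{theorem}[Titchmarsh]\label{thm:titchmarsh}
If $a,b$ are complex valued and locally integrable on $[0,\infty)$, and
$\int_0^tb(t-r)a(r)\,dr=0$ for a.e.\ $t\in(0,T)$, then $\alpha(a)+\alpha(b)\ge T$.
\end{theorem}

For $u\in\cH$ choose a jointly measurable version $\tilde u(t,x)$ of $(W(t)u)(x)$, $t\ge0$.
It is locally square integrable in $t$ for a.e.\ $x$, and
$\theta_u(x)=\alpha(\tilde u(\cdot,x))$ is measurable. Let $\theta_A=\inf_n\theta_{u_n}$,
where $(u_n)$ is dense in $\cH_A$. By Fubini's theorem
\begin{equation}\label{theta}
    \tau_H(A,B)=\essinf_B\theta_A\qquad\text{for all }B .
\end{equation}
In particular $\theta_A=0$ a.e.\ on $A$.

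\section{Finite Propagation Speed}\label{sec:finite}

We begin with the weighted estimate of Agmon and Davies \cite{Agmon,Davies}. Suppose that
$H\ge1$, that $\phi$ is real and bounded with $e^{\pm\phi}Q\subset Q$, and that
$\re q(e^{\phi}v,e^{-\phi}v)\ge\|v\|^2$ on $Q$. For $v=e^{\phi}H^{-1}e^{-\phi}u$ the left
hand side equals $\re\langle v,u\rangle$. Hence $\|e^{\phi}H^{-1}e^{-\phi}\|\le1$, and
\begin{equation}\label{agmon}
    \|P_BH^{-1}P_A\|\le\exp\Bigl(\esssup_A\phi-\essinf_B\phi\Bigr).
\end{equation}
This gives the well known implication (a)$\Rightarrow$(b) of the next proposition. For the
main theorem we need the converse.

\begin{proposition}\label{prop:eik}
For a bounded real measurable function $f$ the following are equivalent.
\begin{enumerate}
\item $f\in\cL_H$.
\item $\tau_H(\{f\le a\},\{f\ge b\})\ge b-a$ for all $a<b$.
\item $e^{sf}Q\subset Q$ for all $s\in\R$, and there is a s.a.\ operator $\Gamma(f)$ of
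norm at most one such that
\[
    \re q(e^{sf}u,e^{-sf}u)=q(u)-s^2\langle u,\Gamma(f)u\rangle,\qquad u\in Q,\ s\in\R .
\]
\end{enumerate}
If they hold and $H\ge1$, then in the weak operator topology
\begin{equation}\label{gamma}
    \Gamma(f)=\lim_{t\downarrow0}\,t^{-2}\,[f,[f,C(t)]] .
\end{equation}
\end{proposition}

\begin{proof}
Adding a constant to $H$ affects none of (a), (b), (c), so let $H\ge1$. Clearly (c) implies
(a). Given (a), apply \eqref{agmon} to $H+s^2$ and $\phi=sf$. Then Lemma~\ref{lem:laplace}
gives (b).

Assume (b). Fix a unit vector $u\in Q$, and for $t>0$ consider the entire function
\[
    g_t(z)=\langle u,e^{-zf}C(t)e^{zf}u\rangle .
\]
Cut $X$ into the finitely many sets $X_k=\{k\varepsilon\le f<(k+1)\varepsilon\}$. By (b)
the block $P_{X_k}C(t)P_{X_l}$ vanishes unless $|k-l|\varepsilon<t+\varepsilon$. Each
remaining block contributes at most $e^{(t+2\varepsilon)|\re z|}$ to $|g_t(z)|$. So $g_t$
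has exponential type at most $t$. Since $|g_t|\le1$ on the imaginary axis, Bernstein's
inequality \cite[Chapter~11]{Boas} yields
\begin{equation}\label{bernstein}
    |g_t^{(k)}(i\sigma)|\le t^k,\qquad\sigma\in\R,\ k\in\N .
\end{equation}

Put $H_t=2t^{-2}(1-C(t))$, so that $0\le H_t\le H$. By the spectral theorem
$\langle v,H_tv\rangle$ tends, as $t\downarrow0$, to $q(v)$ if $v\in Q$ and to $\infty$
otherwise. The function
\[
    p(\sigma)=\|H_t^{1/2}e^{i\sigma f}u\|^2=2t^{-2}\bigl(1-g_t(i\sigma)\bigr)
\]
satisfies $|p''|\le2$ by \eqref{bernstein}. Hence
$0\le p(\sigma)\le q(u)+p'(0)\sigma+\sigma^2$ for all real $\sigma$. This forces
$|p'(0)|\le2q(u)^{1/2}$, and therefore
\[
    \|H_t^{1/2}e^{i\sigma f}u\|\le q(u)^{1/2}+|\sigma| .
\]
As $f$ is bounded, for each real $s$ there is a Schwartz function $\chi$ with
$e^{sf}=\int\chi(\sigma)e^{i\sigma f}d\sigma$. So $\|H_t^{1/2}e^{sf}u\|$ stays bounded as
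$t\downarrow0$, which means that $e^{sf}u\in Q$. Finally Taylor's formula and
\eqref{bernstein} give, for fixed $s$,
\begin{align*}
    \re\langle e^{sf}u,H_te^{-sf}u\rangle&=t^{-2}\bigl(2-g_t(s)-g_t(-s)\bigr)\\
        &=\langle u,H_tu\rangle-s^2t^{-2}g_t''(0)+O(t^2).
\end{align*}
Here $g_t''(0)=\langle u,[f,[f,C(t)]]u\rangle$. Thus the s.a.\ operators
$t^{-2}[f,[f,C(t)]]$ have norm at most one by \eqref{bernstein}, and their forms converge
on the dense set $Q$. Their weak limit satisfies (c).
\end{proof}

\begin{corollary}\label{cor:upper}
$\tau_{H+V}(A,B)\ge d_H(A,B)$ for every potential $V$.
\end{corollary}

\begin{definition}
Let $(X,d)$ be a separable metric space and $\mu$ a Borel measure. $H$ is \emph{causal} if
$\tau_H(A,B)\ge\dist(A,B)$ for all Borel sets $A,B$.
\end{definition}

By Proposition~\ref{prop:eik}, $H$ is causal if and only if all bounded $1$-Lipschitz
functions are eikonals. In particular causality is preserved when a potential is added.

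We now compute $\cL_H$ in two cases. First let $X\subset\R^n$ be open, with Lebesgue measure,
let $Q$ be $H_0^1(X;\C^N)$ or $H^1(X;\C^N)$, and let
\begin{equation}\label{system}
    q(u)=\int_X\sum_{j,k}\langle\partial_ju,a_{jk}(x)\,\partial_ku\rangle_{\C^N}\,dx
\end{equation}
with bounded measurable matrices $a_{jk}=a_{kj}^\dagger$. Assume G\aa rding's inequality
$q(u)\ge c\|\nabla u\|^2-c'\|u\|^2$ on $Q$, with $c>0$. It implies that the symbol
$a(x,\xi)=\sum a_{jk}(x)\xi_j\xi_k$ is at least $c|\xi|^2$ for a.e.\ $x$.

\begin{proposition}\label{prop:system}
The eikonals of \eqref{system} are the real functions $f\in W^{1,\infty}(X)$ with
$\|a(x,\nabla f(x))\|\le1$ a.e. In particular $H$ is causal for a multiple of the Euclidean
metric.
\end{proposition}

\begin{proof}
For $f\in W^{1,\infty}$ and $u\in Q$ the product rule gives
\[
    \re q(e^{sf}u,e^{-sf}u)=q(u)-s^2\int_X\langle u,a(x,\nabla f)u\rangle_{\C^N}\,dx ,
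\]
so the condition is sufficient. If $f$ is an eikonal, then $e^fC_c^\infty\subset H^1$, and
hence $f\in H^1_{\rm loc}$. The identity then holds for $u\in C_c^\infty$. It shows that
$a(x,\nabla f)\le1$ a.e., and so $\nabla f$ is bounded.
\end{proof}

Thus $d_H$ is the Finsler distance defined by the largest eigenvalue of the symbol.

Next let $H=-\Delta_\cM$ be any s.a.\ Laplacian on a finite metric graph $\cG$, in the
notation of \cite{KS,KPS}. Let $\underline u$ be the vector of values of $u$ at the ends of
the edges. There are an orthogonal projection $\Pi$ and a hermitian matrix
$L=\Pi L\Pi$ such that $Q$ consists of the edgewise $H^1$ functions with
$\Pi\underline u=\underline u$, and
$q(u)=\|u'\|^2+\langle\underline u,L\underline u\rangle$, see \cite{Kuchment}. Starting from
the disjoint union of the edges, glue two ends $i,j$ whenever $\Pi_{ij}\neq0$ or
$L_{ij}\neq0$. Call the resulting metric graph $\cG_\cM$.

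\begin{proposition}\label{prop:graph}
The eikonals of $-\Delta_\cM$ are the bounded real $1$-Lipschitz functions on $\cG_\cM$.
So for open sets $d_H$ is the path distance in $\cG_\cM$.
\end{proposition}

\begin{proof}
As in the previous proof, an eikonal $f$ is $1$-Lipschitz on each edge. For such an $f$ let
$F$ be the diagonal matrix of its boundary values $f_i$. Then $e^{sf}Q\subset Q$ for all
$s$ if and only if $F$ commutes with $\Pi$. In that case
\[
    \re q(e^{sf}u,e^{-sf}u)=\|u'\|^2-s^2\|f'u\|^2+\langle\underline u,L_s\underline u\rangle,
\]
where $L_s=\Pi L_s\Pi$ has the entries $L_{ij}\cosh s(f_i-f_j)$. If $f$ is an eikonal, these
are polynomials in $s$ by Proposition~\ref{prop:eik}(c), so $F$ commutes with $L$.
Conversely, if $F$ commutes with $L$, then $L_s=L$ and \eqref{eik} holds. Finally, $F$
commutes with both $\Pi$ and $L$ exactly when $f$ is continuous on $\cG_\cM$.
\end{proof}

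For a local boundary condition $\cG_\cM$ arises from $\cG$ by splitting vertices. So every
local Laplacian is causal, including those left open in \cite{KPS}. This uses only the known
half of Proposition~\ref{prop:eik}.

Three examples show what can go wrong with the converse of Corollary~\ref{cor:upper}.

(i) Join $v_1$ to $v_2$ by two edges $i_1,i_2$ of length $a$, and attach an external edge
$e_k$ at $v_k$, $k=1,2$. Take $L=0$, continuity at $v_1$, and $u_{e_2}=u_{i_1}=-u_{i_2}$ at
$v_2$. The unitary map which exchanges $i_1$ with $i_2$ and changes the sign on $e_2$
commutes with $H$. Therefore $\tau_H(e_1,e_2)=\infty$, although $d_H(e_1,e_2)=a$. This is an
Aharonov--Bohm cage \cite{VMD}.

(ii) Let $H=\operatorname{diag}(-4\partial_1^2-\partial_2^2,\,-\partial_1^2-4\partial_2^2)$
on $\R^2$, and let $A,B$ be small discs around $(0,0)$ and $(1,1)$. Each component needs the
time $\sqrt5/2$, up to a small error, whereas $d_H(A,B)\le2/\sqrt5$.

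(iii) For the Laplacian on $\R^3$ the wave kernel vanishes inside the light cone.

\section{The Exact Light Cone}\label{sec:exact}

Fix potentials $Y_0,Y_1,\dots$ with $\sum_j\|Y_j\|_\infty<\infty$, such that $Y_0$ is a
non-zero constant multiple of the unit matrix, and such that the weak$^*$ closed real span
of the $Y_j$ contains all real symmetric potentials. Such sequences exist because $L^1(X,\mu)$
is separable. Put
\[
    V_\omega=\sum_{j\ge0}\omega_jY_j,\qquad H_\omega=H+V_\omega,\qquad
    \omega\in\Omega=[-1,1]^{\N_0}.
\]
We give $\Omega$ the product topology and any product of non-atomic probability measures.
The $Y_j$ may be taken real and may be rescaled at will. So $V_\omega$ can be made as small
as we wish, and smooth on a domain or a graph.

\begin{definition}
$H$ is \emph{stable} if the following holds for all sets $A,B$ and all compact intervals
$I\subset[0,\infty)$ with rational end points. If $P_BW_H(t)P_A=0$ for all $t\in I$, then
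$P_BW_{H+\lambda Y_j}(t)P_A=0$ for all $t\in I$, $\lambda\in\R$ and $j\ge0$.
\end{definition}

For a single pair $A,B$ the next statement is a plain consequence of analyticity. The
point is to treat uncountably many pairs at once, since the sets we shall use depend on
$\omega$.

\begin{proposition}\label{prop:stable}
$H_\omega$ is stable for all $\omega$ outside a meagre set of probability zero.
\end{proposition}

\begin{proof}
Let $m$ be a finite measure equivalent to $\mu$. The measurable sets modulo null sets form a
complete separable metric space $\mathfrak M$ under $m(A\triangle A')$, and $A\mapsto P_A$ is
strongly continuous. Hence
\[
    Z_I=\{(\omega,A,B)\;:\;P_BW_{H_\omega}(t)P_A=0\text{ for all }t\in I\}
\]
is closed in $\Omega\times\mathfrak M^2$. For $O$ in a countable base of $\mathfrak M^2$,
let $E_{I,O}$ be the projection of $Z_I\cap(\Omega\times O)$ to $\Omega$. This is an analytic
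set. With $e_j$ the $j$-th unit vector, let
\[
    E_{I,O}^j=E_{I,O}\setminus\bigcap_{n\in\N}\bigl\{\omega\;:\;
    \omega+\lambda e_j\in E_{I,O}\text{ for some }0<|\lambda|<1/n\bigr\}.
\]
As a difference of analytic sets, $E^j_{I,O}$ is universally measurable and has the Baire
property \cite[21.6, 21.10]{Kechris}. On each line parallel to $e_j$ it consists of the
isolated points of $E_{I,O}$, of which there are countably many. So it is null by Fubini's
theorem and meagre by the Kuratowski--Ulam theorem \cite[8.41]{Kechris}.

Let $\omega$ lie in none of the countably many sets $E_{I,O}^j$. Suppose that
$(\omega,A,B)\in Z_I$, and fix $j$. Taking smaller and smaller $O\ni(A,B)$ we find
$\lambda_n\neq0$ with $\lambda_n\to0$, and sets $A_n,B_n$, such that
\[
    (\omega+\lambda_ne_j,A_n,B_n)\in Z_I,\qquad
    m(A\triangle A_n)+m(B\triangle B_n)\le2^{-n}.
\]
Put $A^k=A\cap\bigcap_{n\ge k}A_n$ and $B^k=B\cap\bigcap_{n\ge k}B_n$. For $t\in I$ the entire
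function $\lambda\mapsto P_{B^k}W_{H_\omega+\lambda Y_j}(t)P_{A^k}$ vanishes at $\lambda_n$
for all $n\ge k$, hence identically. Since $A^k\to A$ and $B^k\to B$ in $\mathfrak M$, the
operator $H_\omega$ is stable.
\end{proof}

The following triangle inequality is the central step.

\begin{proposition}\label{prop:triangle}
If $H$ is stable, then for all $A,B$
\[
    \theta_A(x)+\theta_B(x)\ge\tau_H(A,B)\qquad\text{for a.e.\ }x\in X .
\]
\end{proposition}

\begin{proof}
Let $T$ be rational with $0<T\le\tau_H(A,B)$, and let $u\in\cH_A$, $v\in\cH_B$. It suffices
to show that $\theta_u+\theta_v\ge T$ a.e. By stability
$\langle v,W_{H+\lambda Y_j}(t)u\rangle=0$ for $0\le t\le T$. Differentiate at $\lambda=0$
using \eqref{duhamel}. This gives
\begin{equation}\label{born}
    \int_X\int_0^t\bigl\langle\tilde v(t-r,x),\,Y(x)\,\tilde u(r,x)\bigr\rangle_{\C^N}
    \,dr\,d\mu(x)=0,\qquad0\le t\le T,
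\end{equation}
for $Y=Y_j$. The left hand side is the pairing of $Y$ with an integrable matrix function. So
it is weak$^*$ continuous in $Y$, and \eqref{born} holds for all real symmetric potentials.
Choose $Y=1_E\,\xi\xi^t$ with $\xi\in\Q^N$ and $E\subset X$ arbitrary. It follows that for
a.e.\ $x$
\[
    \int_0^t\overline{\xi\cdot\tilde v(t-r,x)}\;\,\xi\cdot\tilde u(r,x)\,dr=0
\]
holds for all $\xi\in\Q^N$ and all rational $t\in[0,T]$, and then by continuity for all
$t\in[0,T]$. Fix such an $x$. By Theorem~\ref{thm:titchmarsh}
\begin{equation}\label{xi}
    \alpha\bigl(\xi\cdot\tilde u(\cdot,x)\bigr)+\alpha\bigl(\xi\cdot\tilde v(\cdot,x)\bigr)\ge T,
    \qquad\xi\in\Q^N .
\end{equation}
We may assume that $\theta_u(x)$ and $\theta_v(x)$ are finite. The vectors $\xi$ with
$\alpha(\xi\cdot\tilde u(\cdot,x))>\theta_u(x)$ form a subspace of $\Q^N$. It is proper, as it
misses one of the unit vectors. The same is true for $v$. A vector space is not the union of
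two proper subspaces, and for $\xi$ outside both, \eqref{xi} reads
$\theta_u(x)+\theta_v(x)\ge T$.
\end{proof}

Stability also excludes lacunas behind the wave front.

\begin{lemma}\label{lem:lacuna}
Let $H$ be stable. If $P_BW(t)P_A$ vanishes on an open interval $J\subset(0,\infty)$, then
$\tau_H(A,B)\ge\sup J$.
\end{lemma}

\begin{proof}
Fix $t\in J$. Stability with $j=0$ gives $P_BW_{H+\lambda}(t)P_A=0$ for all $\lambda\in\R$. We
use the classical formula
\[
    W_{H+\lambda}(t)=\int_0^tJ_0\Bigl(\sqrt{\lambda(t^2-r^2)}\Bigr)\,C(r)\,dr
    =\sum_{k\ge0}\frac{(-\lambda/4)^k}{k!^2}\int_0^t(t^2-r^2)^k\,C(r)\,dr ,
\]
which by the spectral theorem reduces to an identity between power series. It shows that
$r\mapsto P_BC(r)P_A$ is orthogonal on $[0,t]$ to all polynomials in $r^2$. By Weierstrass'
theorem it vanishes there.
\end{proof}

\begin{theorem}[Exact light cone]\label{thm:main}
Let $H$ be any s.a.\ operator on $L^2(X,\mu;\C^N)$ which is bounded from below. For all
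$\omega$ outside a meagre set of probability zero,
\[
    \supp\bigl(t\mapsto P_B\,W_{H+V_\omega}(t)\,P_A\bigr)=\{\,t\in\R\;:\;|t|\ge d_H(A,B)\,\}
\]
holds for all sets $A,B$ of positive measure. In particular $\tau_{H+V_\omega}=d_H$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:stable}, and since $d_{H_\omega}=d_H$, it is enough to prove the
formula for a stable operator $H$ and $V_\omega=0$. We claim that $f=\min(\theta_A,M)$ is an
eikonal for every $M>0$. Let $a<b$ be such that $E=\{f\le a\}$ and $F=\{f\ge b\}$ have positive
measure. Then $a<M$, so $\theta_A\le a$ on $E$. Also $\tau_H(A,F)\ge b$ by \eqref{theta}.
Proposition~\ref{prop:triangle}, applied to $A$ and $F$, gives $\theta_F\ge b-a$ a.e.\ on $E$.
By \eqref{theta} again $\tau_H(F,E)\ge b-a$, and the claim follows from
Proposition~\ref{prop:eik}.

Now $f=0$ a.e.\ on $A$, and $\essinf_Bf=\min(\tau_H(A,B),M)$. Letting $M\to\infty$ we obtain
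$d_H(A,B)\ge\tau_H(A,B)$, and equality holds by Corollary~\ref{cor:upper}. By
Lemma~\ref{lem:lacuna} the odd function $P_BW(t)P_A$ vanishes on no open interval to the right
of $\tau_H(A,B)$. This determines its support.
\end{proof}

We turn to the heat semigroup. Its matrix elements may change sign, so a lower bound valid
for all small times needs an argument. It is supplied by the following lemma, which is
proved in the appendix.

\begin{lemma}\label{lem:gauss}
Let $c:\R\to\C$ be even and continuous with $|c|\le1$, and suppose that
$\sigma=\inf\{r>0:c(r)\neq0\}$ is finite. Put
$G_t(z)=(4\pi t)^{-1/2}\int e^{-(z-r)^2/4t}c(r)\,dr$. Then for every $\varepsilon>0$
\[
    \liminf_{t\downarrow0}\;4t\log\max_{0\le x\le\varepsilon}|G_t(x)|\ge-\sigma^2 .
\]
\end{lemma}

\begin{corollary}[Varadhan's formula]\label{cor:varadhan}
Let $H$ be causal, for example an elliptic system \eqref{system} or a local Laplacian on a
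metric graph. For $\omega$ as in Theorem~\ref{thm:main}, and all sets $A,B$ of positive
measure with $A$ open,
\[
    \lim_{t\downarrow0}\,4t\log\|P_B\,e^{-tH_\omega}P_A\|=-d_H(A,B)^2 .
\]
\end{corollary}

\begin{proof}
Adding a constant we may assume that $H_\omega\ge0$. Let $C(r)$ and $\tau$ refer to
$H_\omega$, so that $\tau=d_H$. For real $x$
\[
    e^{-tH_\omega}C(x)=(4\pi t)^{-1/2}\int_\R e^{-(x-r)^2/4t}\,C(r)\,dr .
\]
For $x=0$ this gives $\|P_Be^{-tH_\omega}P_A\|\le e^{-\tau(A,B)^2/4t}$.

Conversely let $T>\tau(A,B)$, and let $A_\varepsilon$ be the set of points at distance at
least $\varepsilon$ from $X\setminus A$. By \eqref{union} there are $\varepsilon>0$ and unit
vectors $u\in\cH_{A_\varepsilon}$, $v\in\cH_B$ such that $c(r)=\langle v,C(r)u\rangle$ has
$\sigma<T$. By causality $C(x)u\in\cH_A$ for $0\le x\le\varepsilon$. So
$|G_t(x)|\le\|P_Be^{-tH_\omega}P_A\|$ for these $x$, and by Lemma~\ref{lem:gauss} the lower
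limit is at least $-T^2$.
\end{proof}

The method applies equally to first order equations, such as those of Dirac and Maxwell.
Let $D$ be any s.a.\ operator on $\cH$. Let $\cL_D^+$ be the set of bounded real $f$ with
\begin{equation}\label{firsteik}
    \im\langle e^{2sf}u,Du\rangle\le s\,\|e^{sf}u\|^2,\qquad u\in\Dom(D),\ s>0,
\end{equation}
and define $d_D^+$ by \eqref{dist} with $\cL_D^+$ in place of $\cL_H$. For a symmetric
hyperbolic system with principal part $-i\sum A_j\partial_j$ and smooth $f$, this is the
familiar condition $\sum A_j\partial_jf\le1$ of the energy method.

\begin{theorem}\label{thm:first}
For all $\omega$ outside a meagre set of probability zero, and all $A,B$ of positive measure,
\[
    \inf\{\,t>0\;:\;P_B\,e^{-it(D+V_\omega)}P_A\neq0\,\}=d_D^+(A,B).
\]
\end{theorem}

\begin{proof}
Write $U(t)=e^{-it(D+V_\omega)}$, and denote the left hand side by $\tau^+(A,B)$. Condition
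\eqref{firsteik} is insensitive to potentials. Differentiating $\|e^{sf}U(t)u\|^2$ shows it to be
equivalent to $\|e^{sf}U(t)e^{-sf}\|\le e^{st}$ for $s,t>0$. As $s\to\infty$ this bound implies
\begin{equation}\label{firstspeed}
    \tau^+(\{f\le a\},\{f\ge b\})\ge b-a,\qquad a<b .
\end{equation}
Conversely, \eqref{firstspeed} and the decomposition into the sets $X_k$ used for
Proposition~\ref{prop:eik} show that $e^{-(t+2\varepsilon)z}e^{zf}U(t)e^{-zf}$ is bounded for
$\re z\ge0$. It has norm one on the imaginary axis, hence at most one in the half plane. Letting
$\varepsilon\downarrow0$ we see that \eqref{firstspeed} characterizes $\cL_D^+$. In particular
$\tau^+\ge d_D^+$.

The proof of Proposition~\ref{prop:stable} used only the continuous and entire dependence on
the potential, so it applies to $U(t)$. Define $\theta_A^\pm$ like $\theta_A$, with $U(\pm t)$ in
place of $W(t)$. Then
\[
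    \tau^+(A,B)=\essinf_B\theta_A^+=\essinf_A\theta_B^- .
\]
The first Born term is $-i\int_0^t\langle U(r-t)v,YU(r)u\rangle\,dr$. So for stable $\omega$ we
have \eqref{born} with $\tilde u(t)=U(t)u$ and $\tilde v(t)=U(-t)v$, and as before
$\theta_A^++\theta_B^-\ge\tau^+(A,B)$ a.e. Let $f=\min(\theta_A^+,M)$, and let $E=\{f\le a\}$,
$F=\{f\ge b\}$ have positive measure, $a<b$. Then $\theta_F^-\ge b-a$ a.e.\ on $E$, which is
\eqref{firstspeed}. Thus $f\in\cL_D^+$, and $M\to\infty$ gives $d_D^+(A,B)\ge\tau^+(A,B)$.
\end{proof}

\section{Fermat's Principle}\label{sec:fermat}

In this section $(X,d)$ is a complete separable metric space and $\mu$ is a $\sigma$-finite Borel
measure. A single curve is usually a null set and so is invisible to $H$. We therefore work with
random curves, in the manner of the test plans of \cite{ADS}. Let $\eta_T$ be Lebesgue measure on
$[0,T]$ plus unit masses at $0$ and $T$. For a probability measure $\pi$ on curves $\gamma$
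defined on $[0,T]$, let $\nu_\pi$ be the image of $\pi\otimes\eta_T$ under
$(\gamma,t)\mapsto\gamma(t)$.

\begin{definition}
A \emph{beam} of duration $T>0$ is a Borel probability measure $\pi$ on the $1$-Lipschitz curves
$[0,T]\to X$ such that $\nu_\pi\ll\mu$. It \emph{joins} $A$ to $B$ if $\gamma(0)\in A$ and
$\gamma(T)\in B$ almost surely. It is an \emph{$H$-beam} if for each $f\in\cL_H$
\begin{equation}\label{ray}
    |f(\gamma(t))-f(\gamma(t'))|\le|t-t'|\qquad
    \text{for }\pi\otimes\eta_T\otimes\eta_T\text{-a.e.\ }(\gamma,t,t').
\end{equation}
\end{definition}

Condition \eqref{ray} says that the curves respect the speed limit set by $H$. For Dirichlet
forms, related dual descriptions of the intrinsic distance are given in \cite{AES}. To obtain one
for $H$ we need to know that the eikonal condition is local. This is the content of the next
lemma, whose proof is in the appendix. We equip $\R^n$ with the maximum norm.

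\begin{lemma}\label{lem:local}
Let $f_1,\dots,f_n\in\cL_H$, and let $\bff=(f_1,\dots,f_n)$ take values in a compact box
$K\subset\R^n$. Let $w>0$ be continuous on $K$, and let $\phi:K\to\R$ satisfy
$|\phi(y)-\phi(y')|\le|y-y'|\max_{[y,y']}w$, where $[y,y']$ is the segment from $y$ to $y'$. Then
$\Phi=\phi\circ\bff$ satisfies $e^{\pm\Phi}Q\subset Q$ and
\[
    \re q(e^{\Phi}u,e^{-\Phi}u)\ge q(u)-\|(w\circ\bff)\,u\|^2,\qquad u\in Q .
\]
\end{lemma}

\begin{theorem}[Fermat's principle]\label{thm:fermat}
Let $H$ be causal, and let $A,B$ have positive measure. Then $d_H(A,B)$, and hence almost surely the
arrival time $\tau_{H_\omega}(A,B)$, is the infimum of the durations of the $H$-beams joining $A$
to $B$.
\end{theorem}

\begin{proof}
If there is such a beam of duration $T$, then \eqref{ray} with $t=T$, $t'=0$ gives
$d_H(A,B)\le T$. Conversely let $T>d_H(A,B)$. We construct an $H$-beam of duration $T$. If
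$\mu(A\cap B)>0$ constant curves will do, so let $A$ and $B$ be disjoint. Adding a potential we
may assume, by Theorem~\ref{thm:main}, that $H\ge1$ and $\tau_H(A,B)<T$.

\emph{Step 1: compactification.} Let $(v_i)$ be dense in $\Dom(H)$ in the graph norm. Choose
$c_i>0$ such that $m=\sum_ic_i|v_i|^2\mu$ is finite. This measure is equivalent to $\mu$. Choose
bounded Borel functions $f_j\in\cL_H$, $j\in\N$, which are $L^1(m)$-dense in $\cL_H$. By causality we can
include the functions $\min(d(\cdot,x_k),l)$, $k,l\in\N$, where $(x_k)$ is dense in $X$. Then
\begin{equation}\label{embed}
    d(x,x')\le\sup_j|f_j(x)-f_j(x')| .
\end{equation}
So $x\mapsto(f_j(x))_j$ is an injective Borel map into a product $K$ of compact intervals. By
\cite[15.1]{Kechris} it is a Borel isomorphism onto a Borel set, with which we identify $X$. By
the inner regularity of $m$ on $K$ and by \eqref{union}, we may shrink $A$ and $B$ to compact subsets
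of $K$ while keeping $\tau_H(A,B)<T$. Let $p_n:K\to K_n$ be the projection to the first $n$
coordinates. There is $\ell_0>0$ with $\dist(p_nA,p_nB)\ge\ell_0$ for all large $n$.

Let $\cP$ be the set of curves $[0,T]\to K$ from $A$ to $B$ all of whose coordinates are
$1$-Lipschitz. It is compact. We claim that there is a probability measure $\pi$ on $\cP$ with
$\nu_\pi\ll m$.

The claim implies the theorem. Indeed, $\pi$-a.e.\ curve then lies in $X$ at $\eta_T$-a.e.\ time.
By \eqref{embed} and completeness it agrees at these times with a $1$-Lipschitz curve
$\bar\gamma$ in $X$. The map $\gamma\mapsto\bar\gamma$ is Borel, because the functions
$\min(d(\bar\gamma(t),x_k),l)$ are coordinates of $\gamma(t)$. The image of $\pi$ is a beam joining $A$ to
$B$, and it satisfies \eqref{ray} for all $f_j$. Every $f\in\cL_H$ is the a.e.\ limit of a sequence
of functions $f_j$, so \eqref{ray} holds for $f$ too.

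\emph{Step 2: separation.} Suppose that the claim is false. We use the duality between plans and
modulus, cf.\ \cite{ADS}. For each $k\in\N$ the sets $\{\nu_\pi\}$ and
$\{gm:\|g\|_{L^2(m)}\le k\}$ of real measures on $K$ are convex, weak$^*$ compact and disjoint. By
the Hahn--Banach theorem there is a real $h_k\in C(K)$ with
\[
    \min_{\gamma\in\cP}\int h_k\circ\gamma\,d\eta_T>k\,\|h_k\|_{L^2(m)} .
\]
This persists if $h_k$ is replaced by $|h_k|$ and then by a close uniform approximation. After
rescaling we may thus assume that $h_k\ge0$ depends on finitely many coordinates, and that
\begin{equation}\label{hk}
    \|h_k\|_{L^2(m)}\le1/k,\qquad\int h_k\circ\gamma\,d\eta_T>1\quad\text{for all }\gamma\in\cP .
\end{equation}
If $\cP$ is empty, take $h_k=0$. For $n$ large, depending on $k$, the second inequality holds for
all $1$-Lipschitz curves $[0,T]\to K_n$ from $p_nA$ to $p_nB$. Otherwise a diagonal subsequence of
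offending curves would converge coordinatewise to an element of $\cP$ violating \eqref{hk}. Fix
such an $n$, with $\dist(p_nA,p_nB)\ge\ell_0$.

\emph{Step 3: a barrier.} Put $A_k=A\cap\{h_k\le1/3\}$ and $B_k=B\cap\{h_k\le1/3\}$. These sets
tend to $A$ and $B$ in $m$-measure. Fix $s>0$, and on $K_n$ put
\[
    w=(s^2+\kappa^2h_k^2)^{1/2},\qquad\kappa=3sT^2/\ell_0 .
\]
Every rectifiable curve in $K_n$ from $p_nA_k$ to $p_nB_k$ has $w$-length at least $sT$. This is
clear if its length $\ell$ is at least $T$. Otherwise parametrize it on $[0,T]$ with constant speed
$\ell/T$. Then $\int_0^Th_k\circ\gamma\,dt>1/3$ by Step~2, and the $w$-length is at least
$\kappa\ell/(3T)\ge sT$.

Let $\phi$ be the $w$-distance from $p_nA_k$ in $K_n$. By Lemma~\ref{lem:local} we may apply
\eqref{agmon} to the operator $H+w^2$ and the weight $\phi\circ p_n$. With
$R_k=(H+s^2+\kappa^2h_k^2)^{-1}$ this gives
\begin{equation}\label{barrier}
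    \|P_{B_k}R_kP_{A_k}\|\le e^{-sT}.
\end{equation}

\emph{Step 4: removing the barrier.} We have $\|R_k\|\le1$, and $\|\kappa h_kR_k\|\le1$ because
$\|\kappa h_kR_ku\|^2\le\langle R_ku,u\rangle$. Therefore
\[
    \|R_k(H+s^2)v_i-v_i\|=\|\kappa^2R_kh_k^2v_i\|\le\kappa\|h_kv_i\|\le\kappa\,c_i^{-1/2}/k .
\]
Since $\kappa$ is independent of $k$, it follows that $R_k\to(H+s^2)^{-1}$ strongly. So
\eqref{barrier} yields $\|P_B(H+s^2)^{-1}P_A\|\le e^{-sT}$ for all $s>0$. By
Lemma~\ref{lem:laplace} this contradicts $\tau_H(A,B)<T$.
\end{proof}

We can now say how fast a given singular space can transmit signals. Let $\ell(A,B)$ be the
infimum of the durations of all beams joining $A$ to $B$. It depends on $(X,d,\mu)$ only, and is a
relative of the essential metric of \cite{AHPS}. Call $H$ \emph{static} if it commutes with all
$P_A$, so that no wave ever leaves the set on which it starts.

\begin{theorem}\label{thm:spaces}
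For all $A,B$ of positive measure
\[
    \inf\{\,\tau_H(A,B)\;:\;H\text{ causal}\,\}=\ell(A,B).
\]
There is a causal operator which is not static if and only if there is a beam which is not
concentrated on constant curves.
\end{theorem}

\begin{proof}
For causal $H$ we have $\tau_H\ge d_H\ge\ell$ by Corollary~\ref{cor:upper} and
Theorem~\ref{thm:fermat}. For the converse it suffices to treat $N=1$. Let $\pi$ be a beam of
duration $T$ joining $A$ to $B$. Extend its curves by constants to
$J=[-\varepsilon,T+\varepsilon]$. The image of $\pi\otimes dt$ under $(\gamma,t)\mapsto\gamma(t)$
is a measure $\nu=\rho\mu$ of mass $T+2\varepsilon$, and $\hat u(\gamma,t)=u(\gamma(t))$ defines an
isometry of $L^2(\nu)$ into $L^2(\pi\otimes dt)$. The form
\[
    q(u)=\|\partial_t\hat u\|^2,\qquad Q=\{\,u\;:\;\hat u\in L^2(\pi;H^1(J))\,\},
\]
is closed, and densely defined since $Q$ contains the bounded Lipschitz functions. For bounded
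$1$-Lipschitz $f$ we have
$\re q(e^{sf}u,e^{-sf}u)=q(u)-s^2\|\hat u\,\partial_t\hat f\|^2$, so $f$ is an eikonal. Transport
the associated operator to $L^2(\{\rho>0\},\mu)$ by $u\mapsto\rho^{1/2}u$, and extend it by zero.
The result is a causal operator $H$.

Let $f\in\cL_H$. Definition~\ref{def:eik} with $s=1$ and $u=1\in L^2(\nu)$ shows that $f\in Q$ and
$q(f)=-q(e^f,e^{-f})\le T+2\varepsilon$. Since the curves rest in $A$ and in $B$ on the two end
intervals of $J$,
\[
    \essinf_Bf-\esssup_Af\le\iint|\partial_t\hat f|\,dt\,d\pi\le T+2\varepsilon .
\]
Thus $d_H(A,B)\le T+2\varepsilon$. By Theorem~\ref{thm:main} the same bound holds for the arrival
time of almost every $H_\omega$, and these operators are causal. This proves the formula.

If all beams are constant, then $\tau_H(A,X\setminus A)=\infty$ for every causal $H$ and every $A$,
and $H$ is static by \eqref{laplace}. Suppose instead that some beam charges non-constant curves.
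Then there are disjoint open sets $A,B$, an interval $J_1$ and $T'>0$ such that with positive
probability $\gamma(J_1)\subset A$ and $\gamma(J_1+T')\subset B$. Condition on this event, and
choose $r$ uniformly in $J_1$. The curves $t\mapsto\gamma(r+t)$, $0\le t\le T'$, form a beam joining
$A$ to $B$. So $\tau_H(A,B)<\infty$ for some causal $H$, and this $H$ is not static.
\end{proof}

\begin{corollary}\label{cor:fractal}
Let $X\subset\R^n$ be closed. Suppose that, in some affine coordinate system, each coordinate maps
$\mu$ to a measure singular with respect to Lebesgue measure. Then every s.a.\ operator on
$L^2(X,\mu;\C^N)$ which is bounded from below is either static or has infinite propagation speed.
This applies to the Sierpi\'nski gasket, the Sierpi\'nski carpet and the Menger sponge with their
Hausdorff measures.
\end{corollary}

\begin{proof}
An operator with finite propagation speed is causal for a multiple of the Euclidean metric. For
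almost every curve of a beam, each coordinate lies in a fixed Lebesgue null set at a.e.\ time. The
derivative of a Lipschitz function on an interval vanishes a.e.\ on the preimage of a null set. So
the curve is constant, and Theorem~\ref{thm:spaces} applies. In the three examples the binary or
ternary digits of a coordinate are independent, with the distributions $(\frac23,\frac13)$,
$(\frac38,\frac14,\frac38)$ and $(\frac25,\frac15,\frac25)$ respectively. Singularity follows from
the law of large numbers.
\end{proof}

\appendix
\section{Proof of Lemmas \ref{lem:gauss} and \ref{lem:local}}

The first proof adapts the maximum principle argument behind the watermelon theorem of analytic
microlocal analysis, see \cite{Sjostrand}.

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
We have $G_t\to c$ pointwise on $\R$, which settles the case $\sigma=0$. Let $\sigma>0$. We may
assume that $\varepsilon<\sigma/2$. If the assertion fails, then $4t\log|G_t|\le-\sigma^2$ on
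$[0,\varepsilon]$ for all $t$ in a sequence tending to zero. For these $t$ consider the subharmonic
functions
\[
    \psi_t(z)=4t\log|G_t(z)|+\re(z-\sigma)^2,\qquad z=x+iy .
\]
Since $c=0$ on $[-\sigma,\sigma]$, the Gaussian tail bound gives
\[
    4t\log|G_t(z)|\le y^2-\max(\sigma-x,0)^2,\qquad x\ge0 .
\]
Hence $\psi_t\le0$ in the strip $0\le x\le\sigma$, and $\psi_t\le(x-\sigma)^2$ for $x\ge\sigma$. On
the real segment $[\varepsilon/2,\varepsilon]$ we have
$\psi_t\le(\sigma-\varepsilon/2)^2-\sigma^2<0$. Apply the two constants theorem in the strip slit
along this segment. It gives $\delta>0$, independent of $t$, such that $\psi_t\le-\delta$ for
$x=\sigma/2$, $|y|\le\pi/2$.

Let $0<\beta<\sigma/2$. On the boundary of the rectangle $\sigma/2\le x\le\sigma+\beta$,
$|y|\le\pi/2$, and therefore inside it,
\[
    \psi_t(z)\le\beta^2-\delta\,\cos y\;\frac{\sinh(\sigma+\beta-x)}{\sinh\sigma}.
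\]
For $\sigma\le x\le\sigma+\beta/2$ this yields
$4t\log|G_t(x)|\le\beta^2-\delta\beta/(2\sinh\sigma)$. The right hand side is negative for small
$\beta$. Letting $t\to0$ along the sequence we find that $c=0$ on $[\sigma,\sigma+\beta/2]$,
contrary to the definition of $\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We may assume that $H\ge1$. First we show that $\psi\circ\bff\in\cL_H$ for every $1$-Lipschitz
$\psi:K\to\R$. Cut the sets $\{\psi\circ\bff\le a\}$ and $\{\psi\circ\bff\ge b\}$ into finitely many
pieces, on each of which $\bff$ varies by at most $\varepsilon$. Given a piece of each set, some
$f_j$ separates the two by at least $b-a-2\varepsilon$. By Proposition~\ref{prop:eik} their arrival
time is at least this large. Now \eqref{union} and $\varepsilon\downarrow0$ give condition (b) of
that proposition for $\psi\circ\bff$.

Consequently $\Phi$ is a multiple of an eikonal. So $e^{\pm\Phi}Q\subset Q$, the limit
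$\Gamma(\Phi)$ in \eqref{gamma} exists, and
$\re q(e^\Phi u,e^{-\Phi}u)=q(u)-\langle u,\Gamma(\Phi)u\rangle$. It remains to prove that
$\Gamma(\Phi)\le(w\circ\bff)^2$.

Let $O=\{y\in K:|y-y_0|<r\}$ with $y_0\in K$, and let $M=\sup_Ow$. Since $O$ is convex, $\phi$ is
$M$-Lipschitz on $O$. Let $\psi$ be an $M$-Lipschitz extension of $\phi|_O$ to $K$, and put
$\Psi=\psi\circ\bff$. Then $\|\Gamma(\Psi)\|\le M^2$. The function $g=r-|\bff-y_0|$ is an eikonal,
and $\Phi=\Psi$ on $E=\{g>0\}=\bff^{-1}(O)$. For $t\le\varepsilon$ the operator $C(t)$ maps
$\cH_{\{g\ge\varepsilon\}}$ into $\cH_E$. Hence for $u\in\cH_{\{g\ge\varepsilon\}}$
\[
    [\Phi,[\Phi,C(t)]]\,u=[\Psi,[\Psi,C(t)]]\,u\in\cH_E .
\]
By \eqref{gamma} and density, $\Gamma(\Phi)$ maps $\cH_E$ into itself and agrees there with
$\Gamma(\Psi)$. Being s.a., it commutes with $P_E$, and it is at most $M^2$ on $\cH_E$.

Finally cover $K$ by finitely many such sets $O_i$, on each of which $w$ varies by at most
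$\varepsilon$. Then $\Gamma(\Phi)$ is block diagonal with respect to the partition of $X$ into the
sets $E_i\setminus\bigcup_{j<i}E_j$. So $\Gamma(\Phi)\le(w\circ\bff+\varepsilon)^2$, and
$\varepsilon$ was arbitrary.
\end{proof}

\end{document}
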